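\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}

\title{Comparing Legendrian links and closed braids in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov proved that equivalence of Legendrian links, and of transverse links, in the standard three-sphere is decidable. We solve both problems in polynomial space for closures of braids that move every arc far enough, which include generic braids, and for all links formed by a closed braid and its axis. For arbitrary links, we extend their decidability theorem to rectangular diagrams modulo any set of oriented stabilization types. In particular, closed braids modulo exchange moves can be compared in polynomial space.
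\end{abstract}

\maketitle

\section{Introduction}

Legendrian links have been classified only for special link types, beginning with the unknot~\cite{EF}, torus knots and the figure eight knot~\cite{EH}. Nevertheless, their equivalence is decidable. This was shown by I.\,Dynnikov and V.\,Shastin~\cite{DS} for knots with trivial symmetry group, and by I.\,Dynnikov and M.\,Prasolov~\cite[Theorems 1.4 and 7.2]{DP} for all Legendrian and transverse links.

The algorithm of~\cite{DP} comes with no estimate of its complexity. It first solves the topological equivalence problem, and then finds generators of the symmetry group of the link by a refinement of the Haken--Matveev procedure~\cite{Mat}. The known general bounds are towers of exponentials already for the first task~\cite{CL,Ku}. M.\,Lackenby~\cite{La} has recently bounded the number of Reidemeister moves by a polynomial, but the polynomial depends on the link type. Here we obtain a single polynomial bound for a large class of links.

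\begin{defi}\label{remote-def}
Let $D$ be a disc with $m$ punctures and a base point on $\partial D$. An \emph{essential arc} is a simple arc that starts at the base point, has no puncture in its interior, and either ends at a puncture, or ends on $\partial D$ and has punctures on both sides. For an $m$-braid $\beta$, let $d(\beta)$ be the least $d$ for which there are essential arcs $\alpha_0,\ldots,\alpha_d=\beta(\alpha_0)$ such that any two consecutive ones, after an isotopy, cross at most nine times. The braid is \emph{remote} if $d(\beta)\geqslant c_0m^2$, where $c_0$ is an absolute constant fixed in Section~\ref{straight-sec}.
\end{defi}

A long random braid is remote with probability close to one, and any braid on at least two strands becomes remote after sufficiently many full twists; see Section~\ref{example-sec}.

The \emph{size} of a rectangular diagram $R$ is the number of its vertical edges. We write $\mathscr L_+(R)$ for the Legendrian type that $R$ defines in the standard contact structure.

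\begin{theo}\label{main-th}
There is a polynomial space algorithm that decides whether $\mathscr L_+(R_1)=\mathscr L_+(R_2)$ for any two rectangular diagrams such that the topological type of $R_1$ is
\begin{enumerate}
\item the closure of a remote braid, or
\item the union of an arbitrary closed braid and its axis.
\end{enumerate}
The same holds for transverse equivalence. For knots of the first kind given by diagrams of size at most $n$, both problems can be solved in time $2^{O(n^2\log n)}$.
\end{theo}

The hypothesis concerns only the topological type. The braid is not part of the input, and the diagrams and their Legendrian types are arbitrary.

Our second result applies to all links. Stabilizations of rectangular diagrams have four oriented types $\overrightarrow{\mathrm I}$, $\overleftarrow{\mathrm I}$, $\overrightarrow{\mathrm{II}}$, $\overleftarrow{\mathrm{II}}$. For a set $X$ of these, an \emph{$X$-chain} is a sequence of exchange moves and (de)stabilizations with oriented types in $X$. Diagrams connected by an $X$-chain are \emph{$X$-equivalent}. Call $X$ \emph{thin} if it contains at most one of $\overrightarrow{\mathrm I},\overleftarrow{\mathrm I}$ and at most one of $\overrightarrow{\mathrm{II}},\overleftarrow{\mathrm{II}}$.

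The seven sets that are not thin give Legendrian, transverse and topological equivalence, which are decidable by~\cite{DP,Mat}. The empty set presents no problem, and one-element sets are treated in~\cite{Dy}. The remaining four sets describe closed braids modulo the exchange moves of J.\,Birman and W.\,Menasco; see~\cite{NT}. We know of no earlier algorithm for them.

\begin{theo}\label{all-th}
For every $X$, the $X$-equivalence of rectangular diagrams of arbitrary links is decidable. If $X$ is thin, it is decidable in polynomial space. In particular, one can decide in polynomial space whether two braid words are related by braid relations, conjugations and exchange moves.
\end{theo}

Both theorems follow from a bound on the size of intermediate diagrams. All constants implied by $O(\cdot)$ in this paper are absolute.

\begin{theo}\label{size-th}
Let $R_1$ and $R_2$ be $X$-equivalent diagrams of size at most $n$ with $r$ components. Then they are connected by an $X$-chain of diagrams of size
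\begin{enumerate}
\item $O(rn^2)$ if $X$ is thin;
\item $O(r^2n^2)$ if they represent the closure of a remote braid;
\item $O(r^2n^5)$ if they represent a closed braid together with its axis.
\end{enumerate}
\end{theo}

One would like to have no restriction on either $X$ or the link. We have not proved this.

\begin{conj}\label{conj}
There is a polynomial $p$ such that any two $X$-equivalent diagrams of size at most $n$ are connected by an $X$-chain of diagrams of size at most $p(n)$.
\end{conj}

As in~\cite{DP}, the starting point is that an isotopy that is Legendrian for both the standard contact structure and its mirror image can be realized by exchange moves. We replace the search for symmetries with a bound on the number of stabilizations that works for all isotopies at once. Its main ingredient is an estimate for the Thurston--Bennequin number of a braid axis. The principle that a sufficiently complicated braid or gluing map forces rigidity is familiar from~\cite{MN,IK,BS}. Our convex surface arguments follow J.\,Etnyre and K.\,Honda~\cite{EH,H1,H2}, and we use the description of Legendrian braids by J.\,Etnyre and V.\,V\'ertesi~\cite{EV}.

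Section~\ref{prelim-sec} collects definitions and known results. In Section~\ref{cancel-sec} we show how to cancel stabilizations of one sign. Section~\ref{algorithm-sec} describes the algorithm and reduces the theorems above to Theorem~\ref{amplitude-th}, which is proved in Sections~\ref{axis-sec} and~\ref{straight-sec}. Section~\ref{example-sec} gives examples.

\section{Rectangular diagrams and morphisms}\label{prelim-sec}

We use the conventions of~\cite{DP}. Links are oriented and their components are numbered. The standard contact structure on $\mathbb S^3$ is $\xi_+$, and its mirror image is $\xi_-$. A rectangular diagram $R$ defines a link $\widehat R$ that is Legendrian for both. Statements about Legendrian links are made for $\xi_+$ and are transferred to $\xi_-$ by a reflection.

For a Legendrian link $L$, we denote by $\tb(L)$ the linking number of the whole link with its contact push-off, by $\rot(L)$ the total rotation number, and put $\slk(L)=\tb(L)-\rot(L)$. A negative stabilization preserves $\slk$, and a positive one lowers it by two. If $R$ has size $n$, its Thurston--Bennequin numbers with respect to $\xi_\pm$ satisfy
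\begin{equation}\label{tb-eq}
\tb_+(\widehat R)+\tb_-(\widehat R)=-n;
\end{equation}
see~\cite{MM,DP13}. The planar diagram of $R$ has fewer than $n^2$ crossings. Hence all classical invariants and linking numbers of sublinks of $\widehat R$ are $O(n^2)$, and $\widehat R$ has a Seifert surface with Euler characteristic $O(n^2)$.

A \emph{morphism} from $L$ to $L'$ is an isotopy class of homeomorphisms $(\mathbb S^3,L)\to(\mathbb S^3,L')$ preserving the orientations and the numbering. Isotopies, stabilizations and elementary moves all induce morphisms. We use them to regard a morphism from $L$ to $L'$ also as a morphism between any stabilizations of these links.

\begin{defi}
A morphism is \emph{Legendrian} if it is induced by a Legendrian isotopy. A \emph{path} is a finite sequence of Legendrian isotopies, stabilizations and destabilizations. Its \emph{amplitude} is the largest difference between two values that $\slk$ takes on the same component along the path.
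\end{defi}

Amplitude is subadditive under concatenation of paths. We use the following standard facts.

\begin{theo}\label{standard-th}
\begin{enumerate}
\item Two stabilizations of the same sign on the same component of a link are related by a Legendrian isotopy inducing the obvious morphism. In the same sense, stabilizations commute with each other and with Legendrian isotopies.
\item \emph{\cite{FT}} The morphism induced by a smooth isotopy between Legendrian links is induced by a path. The path can be supported in any neighborhood of the support of the isotopy.
\item \emph{\cite{EFM,EH}} The morphism induced by a transverse isotopy between the positive transverse push-offs of two Legendrian links is induced by a path in which all stabilizations and destabilizations are negative.
\item \emph{\cite{OST,NT}} A morphism between $\widehat R_1$ and $\widehat R_2$ is $\xi_+$-Legendrian if and only if it is induced by a $\{\overrightarrow{\mathrm I},\overleftarrow{\mathrm I}\}$-chain. The two oriented type~II stabilizations are the $\xi_+$-Legendrian stabilizations of the two signs. The same holds for $\xi_-$ with I and II interchanged.
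\end{enumerate}
\end{theo}

These facts are often stated without morphisms. Their proofs, however, either approximate the given isotopy or simulate it by moves inside small balls, and so they preserve the morphism. By part~(4), Theorem~4.7 of~\cite{DP} reads as follows.

\begin{theo}[Dynnikov--Prasolov]\label{DP-th}
If a morphism from $\widehat R_1$ to $\widehat R_2$ is both $\xi_+$-Legendrian and $\xi_-$-Legendrian, then it is induced by a chain of exchange moves.
\end{theo}

We also use convex surface theory as presented in~\cite{Gi,H1,H2}. Recall that a contact structure on a product $\Sigma\times[0,1]$, with convex top and bottom and invariant near the side boundary, is a stack of layers each obtained by attaching one bypass. Recall also Colin's isotopy discretization: convex surfaces with a common Legendrian boundary that are isotopic relative to it are connected by a sequence of bypass attachments, from one side or the other~\cite[Section~3.2]{H2}.

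\section{Cancellation of stabilizations}\label{cancel-sec}

For a Legendrian link $L$, let $t_k(L)$ be the twisting of the contact planes along the $k$th component relative to a Seifert surface of $L$. Thus $\sum_kt_k(L)=\tb(L)$.

\begin{prop}\label{cancel-prop}
Let $\eta$ be a morphism from $L$ to $L'$ that becomes Legendrian after negative stabilizations of both links. Let $\Sigma$ be a Seifert surface of $L$, and suppose that
\begin{equation}\label{deep-eq}
t_k(L)=t_k(L')\leqslant\chi(\Sigma)+\slk(L)-4\quad\text{for all }k.
\end{equation}
Then $\eta$ is Legendrian.
\end{prop}

\begin{proof}
Corresponding components must receive equal numbers of stabilizations, and such stabilizations preserve~\eqref{deep-eq}. By induction, we may assume that $\eta$ becomes Legendrian after one negative stabilization of the $k$th component. We identify the two stabilized links by the resulting contact isotopy and denote them by $M$. Bennequin's inequality gives $\chi(\Sigma)+\slk(L)\leqslant0$, so $t_i(M)\leqslant-4$ for all $i$.

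Let $F$ be a convex Seifert surface of $M$ isotopic to $\Sigma$. Its dividing set cuts it into positive and negative regions. A \emph{cup} is a region that is a half-disc cut off by one dividing arc.

We first count cups. Give a region $Q$ the index $\chi(Q)-a/2$, where $a$ is the number of non-closed dividing curves in $\partial Q$. The sum of all indices is $\chi(F)$. The sum over positive regions minus the sum over negative ones is $\rot(M)$. By tightness, only cups have positive index, and their index is $1/2$. So there are at least $\chi(F)-\rot(M)$ negative cups. At most $|t_i(M)|$ of them are adjacent to the $i$th component. Therefore the number of negative cups adjacent to the $k$th component is at least
$$\chi(F)-\rot(M)+\sum_{i\ne k}t_i(M)=\chi(\Sigma)+\slk(L)-t_k(M)\geqslant4.$$
Call these cups \emph{good}.

Let $S$ be a set of at most two good cups. Push $\partial F$ slightly into $F$ and then across the cups in $S$. Each of the resulting curves still meets the dividing set. Let $M_S$ be their Legendrian realization. It is well defined up to Legendrian isotopy, together with the morphism to $M$ given by the collar in $F$. The morphism $M_\varnothing\to M$ is Legendrian, and adding a good cup to $S$ is a negative destabilization of the $k$th component~\cite[Section~2]{EH}. Call two links equipped with morphisms to $M$ \emph{equivalent} if the induced morphism between them is Legendrian.

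If $b$ and $b'$ are distinct good cups, then $M_{\{b\}}$ and $M_{\{b'\}}$ are negative stabilizations of $M_{\{b,b'\}}$ on the same component. By Theorem~\ref{standard-th}(1) they are equivalent. Thus $F$ determines an equivalence class $[F]$.

Let $F'$ be obtained from $F$ by attaching a bypass. The attaching arc meets at most three dividing curves, so it misses the closure of some good cup $b$. We can Legendrian realize the attaching arc and the curves defining $M_{\{b\}}$ simultaneously and disjointly. These curves then survive on $F'$, where $b$ is still a good cup. Hence $[F']=[F]$.

Any two choices of $F$ are connected by bypass attachments. Indeed, remove a standard neighborhood of $M$ whose boundary is ruled by curves parallel to $\partial F$. A contact flow tangent to the boundary tori moves the ruling curves around, so we may assume that the two surfaces are isotopic relative to their boundary. Isotopy discretization then applies. So $[F]$ does not depend on $F$.

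Finally, a convex Seifert surface of $L$ isotopic to $\Sigma$ extends to one of its stabilization $M$, with a good cup $b$ such that $M_{\{b\}}$ is $L$. The same is true for $L'$ and $\eta(\Sigma)$. Therefore $L$ and $L'$ are equivalent, which means that $\eta$ is Legendrian.
\end{proof}

\begin{coro}\label{cancel-coro}
Let $R_1$ and $R_2$ be diagrams of size at most $n$ with $r$ components. Fix one of the structures $\xi_\pm$, and let $\eta$ be induced by a path from $\widehat R_1$ to $\widehat R_2$.
\begin{enumerate}
\item If all stabilizations and destabilizations in the path have the same sign, then $\eta$ becomes Legendrian after $O(n^2)$ stabilizations of this sign on each component of both links.
\item If the path has amplitude $s$, then $\eta$ becomes Legendrian after $O(n^2+rs)$ stabilizations on each component of both links.
\end{enumerate}
\end{coro}

\begin{proof}
We start with (2). Stabilize every link of the path positively until $\slk$ of each component equals its minimum along the path. This takes at most $s$ stabilizations per component. By Theorem~\ref{standard-th}(1), we obtain a path inducing $\eta$ with only negative stabilizations and destabilizations. Its ends $L$ and $L'$ therefore become Legendrian isotopic, via $\eta$, after negative stabilizations.

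The numbers $\slk(L)$, $t_k(L)$ and $t_k(L')$ are $O(n^2+rs)$, and $L$ has a Seifert surface with $\chi=O(n^2)$. So $O(n^2+rs)$ negative stabilizations per component achieve~\eqref{deep-eq}, and Proposition~\ref{cancel-prop} applies.

For negative stabilizations, (1) is the case $s=0$ of this argument. For positive ones, reverse the orientations of the links.
\end{proof}

\section{The algorithm}\label{algorithm-sec}

The following theorem is proved in the next two sections.

\begin{theo}\label{amplitude-th}
Let $R_1$ and $R_2$ be diagrams of size at most $n$, and fix one of the structures $\xi_\pm$. Every morphism from $\widehat R_1$ to $\widehat R_2$ is induced by a path of amplitude $O(n^2)$ if the link is the closure of a remote braid, and of amplitude $O(n^5)$ if it is a closed braid together with its axis.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{size-th}]
Let $\eta$ be the morphism induced by an $X$-chain from $R_1$ to $R_2$. We first make $\eta$ Legendrian for $\xi_+$ by type~II stabilizations belonging to $X$.

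If $X$ contains no oriented type~II, nothing needs to be done. If it contains one, the chain is a $\xi_+$-path with stabilizations and destabilizations of one sign, and we apply Corollary~\ref{cancel-coro}(1). If it contains both, then $X$ is not thin, and we apply Theorem~\ref{amplitude-th} and Corollary~\ref{cancel-coro}(2).

In the same way we make $\eta$ Legendrian for $\xi_-$ by type~I stabilizations belonging to $X$. The two procedures do not interfere, since each consists of Legendrian isotopies for the other structure. In particular, both bounds are in terms of the original $n$. By Theorem~\ref{DP-th}, the two stabilized diagrams are related by exchange moves, which preserve size. Summing the numbers of stabilizations over the components gives the stated bounds.
\end{proof}

Given $X$ and diagrams $R_1,R_2$, the algorithm works as follows.

\subsection*{Step 1} Compute the bound $N$ of Theorem~\ref{size-th}. Use part~(1) if $X$ is thin. Otherwise use part~(2) for knots, and the larger of the bounds in parts~(2) and~(3) for links.

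\subsection*{Step 2} Consider the graph whose vertices are the combinatorial types of diagrams of size at most $N$, and whose edges are the moves allowed in an $X$-chain. Return `True' if $R_1$ and $R_2$ lie in the same component of this graph, and `False' otherwise.

\begin{proof}[Proof of Theorems~\ref{main-th} and~\ref{all-th}]
The answer `True' is always correct. The answer `False' is correct in the cases covered by Theorem~\ref{size-th}. A vertex of the graph is described by $O(N\log N)$ bits, and adjacency is tested in polynomial time. So Step~2 can be done in polynomial space by Savitch's theorem~\cite{Sa}, or in time $2^{O(N\log N)}$ by breadth-first search.

Legendrian and transverse equivalence are $X$-equivalences~\cite[Theorems 3.4 and 7.1]{DP}. This proves Theorem~\ref{main-th}, and also Theorem~\ref{all-th} for thin $X$. The other sets $X$ are covered by~\cite{DP,Mat}. Finally, braids modulo conjugations and exchange moves correspond bijectively to $\{\overrightarrow{\mathrm I},\overrightarrow{\mathrm{II}}\}$-equivalence classes~\cite{NT}. A word of length $l$ on $m$ strands is converted in polynomial time to a diagram of size $O(l+m)$.
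\end{proof}

\section{The twisting of a braid axis}\label{axis-sec}

A \emph{braided pair} $(L,A)$ is a Legendrian link $L\cup A$ that is smoothly isotopic to the union of the closure of an $m$-braid $\beta$ and its axis, with $A$ corresponding to the axis. Let $e$ be the exponent sum of $\beta$, and put
$$K=-\tb(A)\geqslant1,\qquad\Lambda=2me-(2m-1)\tb(L).$$

\begin{prop}\label{axis-prop}
There is an absolute constant $c_1\geqslant1$ such that every braided pair satisfies
\begin{equation}\label{lower-eq}
\Lambda\geqslant-c_1m^2K.
\end{equation}
If $A$ admits no destabilization in the complement of $L$, then
\begin{equation}\label{distance-eq}
K\,(d(\beta)-1)\leqslant3\Lambda+3c_1m^2K.
\end{equation}
\end{prop}

To prove this, we move a convex disc once around the axis and count the bypasses that it passes.

\subsection*{Pages}
Remove standard neighborhoods of $A$ and $L$. The remaining manifold fibers over the circle, the fiber being a disc with $m$ holes. Let the boundary tori be ruled by curves parallel to the boundary of the fiber. Make a fiber convex, with ruling curves as its boundary, and fill its holes with standard meridian discs. We call the resulting convex disc $D$ a \emph{page}. Its dividing set consists of $K$ arcs, which we call \emph{chords}. The $m$ points of $D\cap L$, the \emph{punctures}, lie on the chords.

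Cut the exterior of $A$ along a page. Identify the result with $D\times[0,1]$ so that $L$ and the dividing curves of the tori are vertical, and decompose it into bypass layers. We get pages with dividing sets $\Gamma_0,\ldots,\Gamma_N\subset D$. Each is obtained from the previous one by a bypass attachment along an arc missing the punctures. All of them agree near $\partial D$ and near the punctures.

We have $\Gamma_N=h(\Gamma_0)$, where $h$ is the gluing map. A dividing curve of the torus around $A$ runs $K$ times along the meridian of $A$ and once along $\partial D$. Hence we can write
$$h=b\circ\rho,$$
where $\rho$ is supported in a collar of $\partial D$ and turns $\partial D$ through $\pm1/K$ of a full turn, while $b$ is the identity on $\partial D$ and represents a conjugate of $\beta^{\pm1}$.

The zeroth and the $j$th page, with the annulus between them, bound a tight ball. Round its edges and identify its boundary with a fixed sphere $D\cup D'$. Here $D'$ is the zeroth page, and $\partial D=\partial D'$ is called the \emph{equator}. By tightness, the dividing set $\gamma_j$ of this sphere is a single circle. We orient it as the boundary of the positive region. It passes through the $2m$ punctures of $D\cup D'$ in directions that do not depend on $j$.

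The attaching arc of the $j$th bypass meets $\gamma_{j-1}$ at three successive points $u,v,w$. Let $U$ be the arc of $\gamma_{j-1}$ between $u$ and $v$ that misses $w$, and let $W$ be the arc between $v$ and $w$ that misses $u$. Each of them, together with half of the attaching arc, bounds a disc whose interior misses $\gamma_{j-1}$. We call these two discs the \emph{lobes}. Let $a_j$ and $a_j'$ be the numbers of punctures on $U$ and $W$.

Up to orientation-preserving diffeomorphism of the sphere, there are two such configurations of a circle and an arc, and they are mirror images. In one of them the bypass produces three circles. So only the other one occurs, which is the trivial bypass on a sphere. In this configuration, $\gamma_{j-1}$ is carried to $\gamma_j$ by an isotopy supported near the union of the attaching arc and a lobe, and either lobe may be used.

\begin{lemm}\label{count-lem}
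We have $\sum_ja_ja_j'=\Lambda+O(m^2K)$.
\end{lemm}

\begin{proof}
We use a real-valued version of the conformal angle (compare~\cite{LO}). Let $\gamma$ be an oriented smooth simple closed curve in the Riemann sphere. For distinct $p,q\in\gamma$ with positive tangent vectors $v_p,v_q$, the argument of
\begin{equation}\label{angle-eq}
\frac{(p-q)^2}{v_pv_q}
\end{equation}
is M\"obius invariant. It tends to zero as $q\to p$, and it vanishes identically for a round circle. Since $\gamma$ is isotopic to a round circle, this argument has a unique continuous real branch on $\gamma\times\gamma$ that vanishes on the diagonal. Denote it by $2\pi\Theta_\gamma(p,q)$.

If $\gamma$ and $\gamma'$ pass through $p$ and $q$ in the same directions, then $\Theta_{\gamma'}(p,q)-\Theta_\gamma(p,q)$ is an integer. By continuity, this integer is invariant under orientation-preserving diffeomorphisms of the sphere. It is zero if the curves are isotopic relative to neighborhoods of $p$ and $q$. Let $\ell(\gamma,\gamma')$ be the sum of these integers over all unordered pairs of punctures. Clearly
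$$\ell(\gamma_0,\gamma_N)=\sum_j\ell(\gamma_{j-1},\gamma_j).$$

Consider the $j$th bypass. If one of $U,W$ contains neither $p$ nor $q$, the isotopy across the corresponding lobe shows that the pair $\{p,q\}$ contributes zero. Suppose that $p\in U$ and $q\in W$. We may take $\gamma_{j-1}$ to be the real line with $(u,p,v,q,w)=(-2,-1,0,1,2)$, and the attaching arc to consist of two semicircles on opposite sides of it. The new curve goes from $q$ to $w$, returns along the attaching arc to $u$, and continues to $p$. On the way, its tangent has total rotation zero, while the secant from $q$ turns through $\pm\pi$. So the pair contributes $\pm1$. The sign is the same for all bypasses, because the configuration is the same and~\eqref{angle-eq} is unchanged when the curve is reversed. Thus
\begin{equation}\label{bypass-eq}
\ell(\gamma_0,\gamma_N)=\pm\sum_ja_ja_j'.
\end{equation}

Now we compute the left-hand side from the gluing map. Extend $b$ to $D'$ by the identity and put $\gamma=b^{-1}(\gamma_N)$. This curve is obtained from $\gamma_0$ by applying $\rho$ to the chords in $D$. Choose coordinates in which $D$ is the unit disc, the chords of $\Gamma_0$ are circular arcs, and $D'$ with its chords is the reflection of $D$. Then $\gamma_0$ and $\gamma$ can be drawn with $O(K)$ circular arcs and rounded corners. Along each of these pieces the argument of~\eqref{angle-eq} changes by a bounded amount. Hence $\Theta_{\gamma_0}$ and $\Theta_\gamma$ are $O(K)$, and
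$$\ell(\gamma_0,\gamma)=O(m^2K).$$

Choose an isotopy from the identity to $b$ supported in $D$. It moves the punctures and their tangent directions along a framed braid, and it moves $\gamma$ to $\gamma_N$. Therefore $\ell(\gamma,\gamma_N)$ is the winding number,  along this isotopy, of the product of~\eqref{angle-eq} over all pairs.

The framed braid or its inverse, according to a fixed convention, closes up to $L$ with the contact framing. So its exponent sum is $e$, and its framing vectors make $\tb(L)-e$ turns in total. The numerators for pairs in $D$ contribute $e$ to the winding number, and the other numerators contribute zero in total. Each vector occurs in $2m-1$ denominators. Thus
$$\ell(\gamma,\gamma_N)=\pm\bigl(e-(2m-1)(\tb(L)-e)\bigr)=\pm\Lambda.$$

Together with~\eqref{bypass-eq}, this gives $\sum_ja_ja_j'=\pm\Lambda+O(m^2K)$, with one sign for all braided pairs. The left-hand side is non-negative, and stabilizing $L$ makes $\Lambda$ arbitrarily large without changing $m$ or $K$. So the sign is plus.
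\end{proof}

\begin{lemm}\label{move-lem}
If $A$ admits no destabilization in the complement of $L$, then $K(d(\beta)-1)\leqslant3\sum_ja_ja_j'$.
\end{lemm}

\begin{proof}
Call a chord \emph{outermost} if it cuts off a half-disc containing no other chord. Every outermost chord of every page contains a puncture. For $K=1$ this is obvious. For $K\geqslant2$, an outermost chord without punctures would give a bypass that destabilizes $A$ in the complement of $L$~\cite{H1,EH}.

Suppose that $a_ja_j'=0$, so that some lobe contains no puncture. If the equator met this lobe, an outermost arc of intersection would cut off a bigon away from the attaching arc. The other side of this bigon would be an outermost chord of $\Gamma_{j-1}$ or $\Gamma_0$ without punctures. This is impossible, so the lobe lies in the interior of $D$. Hence $\Gamma_j$ is isotopic to $\Gamma_{j-1}$ relative to the boundary and the punctures. It follows that at most $\sum_ja_ja_j'$ bypasses change the isotopy class of the dividing set.

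Let $x\in\partial D$ be one of the $2K$ endpoints of the chords. Follow the chord of $\Gamma_j$ from $x$ to the first puncture, or to its other end if it has no puncture. Denote this arc by $\alpha_j(x)$. It is essential with base point $x$, since a chord without punctures has an outermost chord, and hence a puncture, on each side.

An attaching arc meets at most three chords. So a bypass changes $\alpha_j(x)$ for at most six points $x$. The arcs $\alpha_{j-1}(x)$ and $\alpha_j(x)$ can be made to cross at most nine times: push them apart outside a disc neighborhood of the attaching arc, and straighten them inside it, where each has at most three pieces.

Put $\alpha'=\rho(\alpha_0(\rho^{-1}(x)))$. This is an essential arc starting at $x$. After a small perturbation, it crosses $\alpha_0(x)$ only in the collar, and fewer than nine times. Moreover, $b(\alpha')=\alpha_N(x)$. The sequence
$$\alpha',\ \alpha_0(x),\ \ldots,\ \alpha_N(x)$$
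shows that the isotopy class of $\alpha_j(x)$ changes at least $d(\beta)-1$ times. Summing over $x$ gives $2K(d(\beta)-1)\leqslant6\sum_ja_ja_j'$.
\end{proof}

Proposition~\ref{axis-prop} follows from Lemmas~\ref{count-lem} and~\ref{move-lem}.

\section{Straightening Legendrian braids}\label{straight-sec}

For a braided pair, put
\begin{equation}\label{mu-eq}
\mu(L,A)=m\,|e-\tb(L)|+m^2K\leqslant|\Lambda|+|\tb(L)|+m^2K.
\end{equation}
The inequality holds because $\Lambda=2m(e-\tb(L))+\tb(L)$.

\begin{prop}\label{straight-prop}
Every morphism between braided pairs $(L,A)$ and $(L',A')$ that takes $A$ to $A'$ is induced by a path of amplitude $O(\mu(L,A)+\mu(L',A'))$.
\end{prop}

We first simplify the axis.

\begin{lemm}\label{axis-lem}
A braided pair is connected to a braided pair with $K=1$ by a path containing $O(mK)$ stabilizations and destabilizations.
\end{lemm}

\begin{proof}
Suppose that $K\geqslant2$. Choose a page $D$, an invariant neighborhood $D\times\mathbb R$ in which $L$ is vertical, and an outermost chord $\delta$.

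Let $p$ be a puncture on $\delta$. Join it to a point $p'$ of another chord, not a puncture, by an arc whose interior misses the dividing set. Let $E$ be a small disc around this arc. By Giroux flexibility, we may assume that the contact manifold $E\times\mathbb R$, with the two Legendrian lines over $p$ and $p'$, is one of two fixed models, which differ in the signs of the regions.

In each model, push the middle part of the line over $p$ horizontally onto the line over $p'$, and take a Legendrian approximation of the two connecting parts away from the level zero. By Theorem~\ref{standard-th}(2), this modification is realized by a path in the model. We fix this path once and for all. After the modification, $D$ is still a page with the same chords, and $p$ is replaced by $p'$.

After at most $m$ such modifications, $\delta$ contains no puncture, and $A$ can be destabilized in the complement of $L$. Repeat this $K-1$ times.
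\end{proof}

Fix a Legendrian unknot $A_0$ with $\tb(A_0)=-1$. It is unique up to Legendrian isotopy~\cite{EF}. Its complement is contactomorphic to
$$J^1(\mathbb S^1)=\bigl(\mathbb S^1_x\times\mathbb R^2_{y,z},\ \ker(dz-y\,dx)\bigr),$$
with the zero section corresponding to an unknot with $\tb=-1$~\cite{DG}. We choose the direction of $x$ so that the zero section links $A_0$ positively. A link in $J^1(\mathbb S^1)$ is \emph{monotone} if $x$ increases along it.

\begin{theo}[Etnyre--V\'ertesi {\cite[Section~3]{EV}}]\label{EV-th}
A Legendrian link in $J^1(\mathbb S^1)$ that is smoothly isotopic to a closed braid is Legendrian isotopic to one whose front is a cyclic concatenation of blocks of two kinds. A block of the first kind has no cusps. In a block of the second kind, $k\geqslant1$ adjacent strands are vertical translates of one zigzag, of either sign. Its middle segment crosses $l\geqslant0$ neighboring strands without cusps, and the remaining strands are horizontal.
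\end{theo}

These blocks correspond to the bypass layers of Section~\ref{axis-sec} for $K=1$.

\begin{lemm}\label{monotone-lem}
A braided pair $(L,A_0)$ is connected by a path of amplitude $O(\mu(L,A_0))$ to a pair $(L_0,A_0)$ such that the positive transverse push-off of $L_0$ is transversely isotopic in $J^1(\mathbb S^1)$ to a monotone link.
\end{lemm}

\begin{proof}
Bring the front of $L$ to the form of Theorem~\ref{EV-th} and smooth its cusps. Straightening the zigzags is then a planar isotopy to a braid diagram. A block with $k$ zigzags has $O(km)$ crossings, and it has $O(m)$ vertical tangencies throughout this isotopy.

Let $c$ be the sum of the numbers $k$ over all blocks, that is, the number of right cusps. The embedding $J^1(\mathbb S^1)\subset\mathbb S^3$ adds one negative full twist. So the front has writhe $e+m(m-1)$, and $\tb(L)=e+m(m-1)-c-m^2$. Hence
$$c=e-\tb(L)-m.$$

Assign a front to every generic link diagram in the $(x,z)$-cylinder as follows. Turn vertical tangencies into cusps. Replace each crossing that is not allowed in a front with a fixed Legendrian tangle, chosen to be a Legendrian approximation of a monotone transverse crossing of that type. The front assigned to the initial diagram is the given one. The front assigned to the final braid diagram has a push-off that is transversely isotopic to a monotone link.

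During a generic planar isotopy, the assigned front changes when a pair of vertical tangencies appears or disappears, and when a vertical tangency passes through a crossing. There are finitely many such local changes. By Theorem~\ref{standard-th}(2), each is realized by a path of bounded length. In this way we obtain a path from $L$ to a link $L_0$ as required.

At every moment, the altered part of the front has $O(cm)$ crossings and cusps. So $\slk$ of each component differs from its initial value by $O(cm)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{straight-prop}]
Lemma~\ref{axis-lem} changes $\tb(L)$ by $O(mK)$, so it increases $\mu$ by at most a constant factor. By this lemma and Lemma~\ref{monotone-lem}, we may assume that $A=A'=A_0$, and that the push-offs of $L$ and $L'$ are transversely isotopic to monotone links $T$ and $T'$. It remains to realize the given morphism by a path of amplitude zero.

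The morphism preserves linking numbers with $A_0$. A fibration of a link exterior is determined up to isotopy by its cohomology class~\cite{Wa}. So the morphism has a representative that takes the discs $\{x=\mathrm{const}\}$ to such discs. This representative preserves the meridian and the longitude of $A_0$. Since the group of diffeomorphisms of a disc relative to its boundary is contractible, the representative is isotopic to the identity through maps of the same kind. Thus the morphism is induced by an isotopy from $T$ to $T'$ through monotone links.

A monotone link is positively transverse if and only if $dz/dx>y$ along it. The translations $y\mapsto y-Y$ with $Y\geqslant0$ preserve this condition, and for large $Y$ they make the whole isotopy satisfy it. Translate $T$, follow the translated isotopy, and translate back to $T'$. This is a transverse isotopy in the complement of $A_0$ that induces the given morphism. Theorem~\ref{standard-th}(3), applied in this complement, gives a path with only negative stabilizations and destabilizations.
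\end{proof}

We now fix the constant in Definition~\ref{remote-def} by putting $c_0=6c_1+1$.

\begin{proof}[Proof of Theorem~\ref{amplitude-th}]
Suppose that $R$ has size at most $n$ and represents the closure of a remote braid $\beta$. Take any smooth unknot about which $\widehat R$ is the closure of $\beta$. For each sign, choose a $\xi_\pm$-Legendrian unknot $A_\pm$ in its isotopy class in the complement of $\widehat R$, with the largest possible Thurston--Bennequin number $-K_\pm$. Let $\Lambda_\pm$ be the corresponding values of $\Lambda$.

A reflection changes the sign of $e$ and preserves $d(\beta)$. So~\eqref{tb-eq} gives
\begin{equation}\label{sum-eq}
\Lambda_++\Lambda_-=-(2m-1)\bigl(\tb_+(\widehat R)+\tb_-(\widehat R)\bigr)\leqslant2mn.
\end{equation}
Since $d(\beta)-1\geqslant6c_1m^2$, inequality~\eqref{distance-eq} gives $\Lambda_\pm\geqslant c_1m^2K_\pm>0$. Therefore
$$m^2(K_++K_-)\leqslant\Lambda_++\Lambda_-\leqslant2mn.$$
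In particular, $m\leqslant n$. By~\eqref{mu-eq}, we get $\mu(\widehat R,A_\pm)=O(n^2)$.

Now let $\eta$ be any morphism from $\widehat R_1$ to $\widehat R_2$. Apply this estimate to an axis of $\widehat R_1$ and to its image under a representative of $\eta$. Then $\eta$ extends to a morphism of braided pairs with $\mu=O(n^2)$. Apply Proposition~\ref{straight-prop} and forget the axes.

Suppose next that $\widehat R=L\cup A$ is a closed braid with its axis. Then $(L,A)$ is a braided pair for both contact structures. The number $m$ is the linking number of $L$ and $A$, so $m\leqslant n^2$. Applying~\eqref{tb-eq} to $A$ gives $K_++K_-\leqslant n$. Applying it to $L$ gives $\Lambda_++\Lambda_-\leqslant2mn$, as in~\eqref{sum-eq}. Together with~\eqref{lower-eq}, this yields $|\Lambda_\pm|=O(n^5)$. Hence $\mu(L,A)=O(n^5)$ for both structures. This holds for both diagrams, and Proposition~\ref{straight-prop} concludes the proof.
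\end{proof}

\section{Examples}\label{example-sec}

\subsection*{Twisted braids}
If two essential arcs cross at most nine times, their windings around $\partial D$ differ by a bounded number of turns. The fractional Dehn twist coefficient $c(\beta)$ can be estimated from the action of $\beta$ on any one essential arc~\cite{IK}, so $|c(\beta)|=O(d(\beta)+1)$. A full twist increases $c(\beta)$ by one. Hence, for any braid $\beta$ on at least two strands, $\beta\Delta^{2k}$ is remote for all but finitely many $k$.

\subsection*{Random braids}
Let $m\geqslant4$. An essential arc determines a set of bounded diameter in the curve graph of the sphere with $m+1$ punctures. Arcs crossing at most nine times determine sets at bounded distance. So the translation distance of $\beta$ in the curve graph is $O(d(\beta)+1)$. By a theorem of J.\,Maher~\cite{Mah}, this distance tends to infinity in probability along the simple random walk on the braid group. Thus the probability that a random $m$-braid is remote tends to one with its length.

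\subsection*{Other links}
By Alexander's theorem, every link becomes a link of the second kind in Theorem~\ref{main-th} after one unknotted component is added. This does not prove Conjecture~\ref{conj}, because the added components for two given diagrams need not correspond to each other. Proposition~\ref{straight-prop} holds for every braid, however. What is missing for the general conjecture is control of the Thurston--Bennequin number of the axis when $d(\beta)$ is small.

\begin{thebibliography}{99}

\bibitem{BS} D.\,Bachman, S.\,Schleimer. Distance and bridge position. \emph{Pacific J. Math.} {\bf219} (2005).

\bibitem{CL} A.\,Coward, M.\,Lackenby. An upper bound on Reidemeister moves. \emph{Amer. J. Math.} {\bf136} (2014).

\bibitem{DG} F.\,Ding, H.\,Geiges. Legendrian knots and links classified by classical invariants. \emph{Commun. Contemp. Math.} {\bf9} (2007).

\bibitem{Dy} I.\,Dynnikov. Transverse-Legendrian links. arXiv:1911.11806.

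\bibitem{DP13} I.\,Dynnikov, M.\,Prasolov. Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions. \emph{Trans. Moscow Math. Soc.} {\bf74} (2013).

\bibitem{DP} I.\,Dynnikov, M.\,Prasolov. An algorithm for comparing Legendrian knots. arXiv:2309.05087.

\bibitem{DS} I.\,Dynnikov, V.\,Shastin. Distinguishing Legendrian knots with trivial orientation-preserving symmetry group. arXiv:1810.06460.

\bibitem{EF} Ya.\,Eliashberg, M.\,Fraser. Topologically trivial Legendrian knots. \emph{J. Symplectic Geom.} {\bf7} (2009).

\bibitem{EFM} J.\,Epstein, D.\,Fuchs, M.\,Meyer. Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots. \emph{Pacific J. Math.} {\bf201} (2001).

\bibitem{EH} J.\,Etnyre, K.\,Honda. Knots and contact geometry I: torus knots and the figure eight knot. \emph{J. Symplectic Geom.} {\bf1} (2001).

\bibitem{EV} J.\,Etnyre, V.\,V\'ertesi. Legendrian satellites. \emph{Int. Math. Res. Not.} (2018).

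\bibitem{FT} D.\,Fuchs, S.\,Tabachnikov. Invariants of Legendrian and transverse knots in the standard contact space. \emph{Topology} {\bf36} (1997).

\bibitem{Gi} E.\,Giroux. Convexit\'e en topologie de contact. \emph{Comment. Math. Helv.} {\bf66} (1991).

\bibitem{H1} K.\,Honda. On the classification of tight contact structures I. \emph{Geom. Topol.} {\bf4} (2000).

\bibitem{H2} K.\,Honda. Gluing tight contact structures. \emph{Duke Math. J.} {\bf115} (2002).

\bibitem{IK} T.\,Ito, K.\,Kawamuro. Essential open book foliations and fractional Dehn twist coefficient. \emph{Geom. Dedicata} {\bf187} (2017).

\bibitem{Ku} G.\,Kuperberg. Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization. \emph{Pacific J. Math.} {\bf301} (2019).

\bibitem{La} M.\,Lackenby. A polynomial upper bound on Reidemeister moves for each link type. arXiv:2602.09923.

\bibitem{LO} R.\,Langevin, J.\,O'Hara. Conformally invariant energies of knots. \emph{J. Inst. Math. Jussieu} {\bf4} (2005).

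\bibitem{Mah} J.\,Maher. Random walks on the mapping class group. \emph{Duke Math. J.} {\bf156} (2011).

\bibitem{MN} A.\,Malyutin, N.\,Netsvetaev. Dehornoy's ordering on the braid group and braid moves. \emph{St.\ Petersburg Math. J.} {\bf15} (2004).

\bibitem{MM} H.\,Matsuda, W.\,Menasco. On rectangular diagrams, Legendrian knots and transverse knots. arXiv:0708.2406.

\bibitem{Mat} S.\,Matveev. \emph{Algorithmic topology and classification of 3-manifolds}. Springer, 2003.

\bibitem{NT} L.\,Ng, D.\,Thurston. Grid diagrams, braids, and contact geometry. \emph{Proceedings of G\"okova Geometry-Topology Conference 2008}.

\bibitem{OST} P.\,Ozsv\'ath, Z.\,Szab\'o, D.\,Thurston. Legendrian knots, transverse knots and combinatorial Floer homology. \emph{Geom. Topol.} {\bf12} (2008).

\bibitem{Sa} W.\,Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.} {\bf4} (1970).

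\bibitem{Wa} F.\,Waldhausen. On irreducible 3-manifolds which are sufficiently large. \emph{Ann. of Math.} {\bf87} (1968).

\end{thebibliography}

\end{document}
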